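\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title{A short proof of the extremality of Hofer's metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Consider an invariant norm on the Lie algebra of the group of
Hamiltonian diffeomorphisms of a closed symplectic manifold. Ostrover and
Wagner proved that if this norm is dominated by the uniform norm, but is not
equivalent to it, then the induced pseudo-distance is identically zero. We
give a short elementary proof. Its main step shows that, on the boundary of
a small Darboux cube, any smooth function with values in the range of $F$ is
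a uniform limit of averages of Hamiltonian pullbacks of $F$. The proof stays
among smooth functions, and uses neither Katok's lemma nor invariance under
rearrangements.
\end{abstract}

\section{Introduction and Results}

Throughout, $(M,\omega)$ is a closed connected symplectic manifold of
dimension $2n\ge2$, and $\A$ is the space of smooth functions $F$ with
$\int_MF\omega^n=0$. This space is the Lie algebra of the group
$\Ham(M,\omega)$ of Hamiltonian diffeomorphisms, which acts on it by
composition. A norm $\|\cdot\|$ on $\A$ that is invariant under this action
assigns the length $\int_0^1\|F_t\|\,dt$ to the path generated by
$F_t\in\A$. The infimum of the lengths of paths from $\varphi$ to $\psi$ is
a bi-invariant pseudo-distance $\rho(\varphi,\psi)$. See \cite{P1} for
background.

For the uniform norm, $\rho$ is Hofer's metric, which is non-degenerate
\cite{H,LM}. For the $L_p$ norms with $p<\infty$, Eliashberg and Polterovich
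\cite{EP} found that $\rho$ is zero, and this raised the question of which
invariant norms give a metric. Our purpose is to give a simple proof of the
answer obtained by Ostrover and Wagner \cite[Theorem 1.2]{OW}.

\begin{theorem}[Ostrover--Wagner]\label{main}
Suppose that a $\Ham(M,\omega)$-invariant norm on $\A$ satisfies
$\|\cdot\|\le C\|\cdot\|_\infty$ and is not equivalent to
$\|\cdot\|_\infty$. Then $\rho\equiv0$.
\end{theorem}

\noindent The upper bound was later shown to hold automatically: for
$C^\infty$-continuous norms by Buhovsky and Ostrover \cite{BO}, and in
general by Buhovsky and Stoki\'c \cite{BS1}.

The proof in \cite{OW} extends the norm to $L_\infty(M)$ and uses Katok's
Basic Lemma \cite{K} to show that the extension is invariant under measure
preserving bijections. It then estimates, in turn, piecewise averages,
characteristic functions and functions with small support, and finishes with
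the argument of \cite{EP}. Lempert \cite{L} simplified the proof of
rearrangement invariance by regularizing distributions; he too relies on
Katok's lemma. The recent version of Theorem~\ref{main} for open manifolds
\cite[Appendix]{BS2} follows the steps of \cite{OW}.

We replace everything that precedes the argument of \cite{EP} by one
approximation statement, in which the norm does not appear. Write
$|x|=\max_k|x_k|$ on $\R^{2n}$. Fix a Darboux chart containing
$\{|x|\le4r\}$ for some $r>0$, and put
\[
B=\{|x|<r\},\qquad \Sigma=\partial B,\qquad W=\{|x|<3r\}.
\]

\begin{theorem}\label{approx}
Let $F,H\in C^\infty(M)$ satisfy $H(\Sigma)\subset F(M)$. Then on $\Sigma$
the function $H$ is a uniform limit of averages
\[
\frac1J\sum_{j=1}^JF\circ\varphi_j,\qquad \varphi_j\in\Ham(M,\omega).
\]
\end{theorem}

\noindent The tools we use have earlier sources. Averaging of Hamiltonian
pullbacks appears in \cite{P2} and \cite{OW}, and our shifted grids are the
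Euclidean case of the covering lemma of \cite{OW}. Lemma~\ref{cubes} is an
elementary local relative of Katok's lemma; similar motions of cubes occur
in \cite[Section 2]{BS2} and \cite{KPS}. Cutting off a Hamiltonian near a
hypersurface, and Lemma~\ref{comm}, are due to Eliashberg and Polterovich.
What appears to be new is to approximate only on $\Sigma$, and to deduce
Theorem~\ref{main} directly from this.

\medskip
\noindent{\bf Structure of the paper:}
Section 2 describes the idea. Sections 3 and 4 prove Theorems~\ref{approx}
and~\ref{main}, using two lemmas which are proved in Section 5. The only
substantial result quoted there is Banyaga's simplicity theorem, which
\cite{OW} also uses. Section 6 contains two complements, not needed for the
main proof; the first shows how to avoid Banyaga's theorem as well.

\section{Outline of the Proof}

By \cite{EP}, it is enough to displace $B$ at arbitrarily small cost. Take
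an autonomous Hamiltonian $H$ whose time-one map displaces $B$. A
Hamiltonian which vanishes near $\Sigma$ preserves $B$, so we only have to
match $H$ near $\Sigma$ by a function of small norm. The hypothesis supplies
a function $F$ with small norm and large range. Averages of its pullbacks
have small norm too, and by Theorem~\ref{approx} one of them almost matches
$H$ on $\Sigma$.

Theorem~\ref{approx} comes from counting. A grid of mesh $\delta$ has about
$\delta^{1-2n}$ cubes meeting $\Sigma$, and about $\delta^{-2n}$ cubes in any
fixed open set. So there is room to send each cube meeting $\Sigma$ to a
place where $F$ has nearly the value we want. We must leave thin gaps
between the cubes, in which we have no control. Averaging over shifts of the
grid makes the contribution of these gaps uniformly small.

\section{Proof of Theorem~\ref{approx}}

Given $s>0$, let $Q(a)=\{x:|x-a|\le s\}$. The following lemma is proved in
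Section 5.

\begin{lemma}[Moving cubes]\label{cubes}
Let $0<2s<\delta<r/2$ and let $\Lambda$ be a translate of $\delta\Z^{2n}$.
Let $P\subset\Lambda$ be a set with $2P\subset W$, and let
$b:P\to(2\Lambda\cap W)\setminus2P$ be injective. Then some
$\varphi\in\Ham(M,\omega)$ maps $Q(a)$ onto $Q(b(a))$ for every $a\in P$.
\end{lemma}

\begin{proof}[{\bf Proof of Theorem~\ref{approx}}]
Compactly supported Hamiltonian diffeomorphisms act transitively on any
connected symplectic manifold, since cut-off translations show that the
orbits are open. Applying this to $M$, and then to $M$ minus a point, we can
move any two points into $W$. After composing $F$ with a Hamiltonian
diffeomorphism, we may therefore assume that it attains its minimum and its
maximum in $W$. Then $H(\Sigma)\subset F(W)$.

Fix $\varepsilon>0$. Choose an integer $J\ge2$ with
$2n(\|F\|_\infty+\|H\|_\infty)\le\varepsilon J$. Choose $0<\eta<r/2$ so that
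$F$ and $H$ each vary by less than $\varepsilon$ between points of
$\{|x|\le4r\}$ at distance at most $2\eta$. For a small $\delta<\eta$ and
$j=1,\dots,J$, set
\[
\Lambda_j=\delta\Z^{2n}+\frac{j\delta}{J}(1,\dots,1),\qquad
s=\Bigl(1-\frac1J\Bigr)\frac\delta2 .
\]

First consider a single $j$. The set
$P_j=\{a\in\Lambda_j:Q(a)\cap\Sigma\ne\emptyset\}$ has $O(\delta^{1-2n})$
elements, and $2P_j\subset W$. For $a\in P_j$, pick $x_a\in Q(a)\cap\Sigma$
and $y_a\in W$ with $F(y_a)=H(x_a)$. At least
$\lfloor\eta/(2\delta)\rfloor^{2n}$ points of $2\Lambda_j\cap W$ lie within
distance $\eta$ of $y_a$. We take $\delta$ so small that this number exceeds
$2\,\#P_j$ for every $j$. We can then choose, one after another, distinct
points $b(a)\in(2\Lambda_j\cap W)\setminus2P_j$ with $|b(a)-y_a|\le\eta$.
Let $\varphi_j$ be given by Lemma~\ref{cubes}. If $a\in P_j$ and
$x\in Q(a)$, then $|\varphi_j(x)-y_a|\le2\eta$ and $|x-x_a|\le2\eta$. Hence
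\begin{equation}\label{good}
|F\circ\varphi_j-H|<2\varepsilon\quad\text{on}\quad
\Sigma\cap\bigcup_{a\in\Lambda_j}Q(a).
\end{equation}

Now fix $x\in\Sigma$. If $x\notin\bigcup_{a\in\Lambda_j}Q(a)$, then for some
coordinate $k$ the number $x_k/\delta-j/J$ is at distance less than $1/(2J)$
from $\frac12+\Z$. For each $k$ this happens for at most one $j$. Thus
\eqref{good} applies to $x$ for all but at most $2n$ values of $j$, and
\[
\Bigl|\frac1J\sum_{j=1}^JF(\varphi_j(x))-H(x)\Bigr|
\le2\varepsilon+\frac{2n}{J}\bigl(\|F\|_\infty+\|H\|_\infty\bigr)
\le3\varepsilon.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{main}}

For any $F\in C^\infty(M)$, let $\|F\|$ denote the norm of $F$ minus its
mean. This is an invariant seminorm which ignores constants and is at most
$2C\|\cdot\|_\infty$. Write $\phi_F^t$ for the flow of $F$, and
$\nu(\varphi)=\rho(\id,\varphi)$. If paths $g_t,h_t$ starting at the
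identity are generated by $G_t,H_t$, then $g_t^{-1}h_t$ is generated by
$(H_t-G_t)\circ g_t$. So
\begin{equation}\label{lip}
\rho(g_\tau,h_\tau)\le\int_0^\tau\|H_t-G_t\|\,dt .
\end{equation}
We need the following inequality from \cite{EP}, whose proof is recalled in
Section 5. Here $[f,g]=fgf^{-1}g^{-1}$.

\begin{lemma}[Eliashberg--Polterovich]\label{comm}
Let $f,g,\psi\in\Ham(M,\omega)$. If $f$ and $g$ are supported in $B$ and
$\psi(B)\cap B=\emptyset$, then $\nu([f,g])\le4\nu(\psi)$.
\end{lemma}

\begin{proof}[{\bf Proof of Theorem~\ref{main}}]
Cutting off a linear function, we obtain $H\in C^\infty(M)$ such that
$\phi_H^1$ translates $B$ by $(2r,0,\dots,0)$. In particular
$\phi_H^1(B)\cap B=\emptyset$.

Let $\varepsilon>0$. Since the two norms are not equivalent, there are
functions $F\in\A$ with $\|F\|\le\varepsilon$ and with
$\max F-\min F\ge\|F\|_\infty$ as large as we wish. Adding a constant to
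such an $F$, we arrange that $H(\Sigma)\subset F(M)$. By
Theorem~\ref{approx}, some average $K=\frac1J\sum_jF\circ\varphi_j$
satisfies $|H-K|<\varepsilon$ on $\Sigma$. Invariance and the triangle
inequality give $\|K\|\le\varepsilon$.

Take a smooth $\beta:M\to[0,1]$ which equals $1$ near $\Sigma$ and is
supported in $\{|H-K|<\varepsilon\}$, and put $G=(1-\beta)(H-K)$. Then
\[
\|H-G\|=\|K+\beta(H-K)\|\le(1+2C)\varepsilon .
\]
As $G$ vanishes near $\Sigma=\partial B$, its flow preserves $B$. Therefore
$\psi=\phi_H^1(\phi_G^1)^{-1}$ displaces $B$, and by \eqref{lip},
\[
\nu(\psi)=\rho(\phi_G^1,\phi_H^1)\le(1+2C)\varepsilon .
\]
Since $\varepsilon$ is arbitrary, Lemma~\ref{comm} gives
\begin{equation}\label{null}
\nu([f,g])=0\quad\text{for all $f,g\in\Ham(M,\omega)$ supported in $B$.}
\end{equation}
Some such $f$ and $g$ do not commute: use the flows of two functions
supported in $B$ with non-zero Poisson bracket. Hence $\{\nu=0\}$ is a
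non-trivial normal subgroup of $\Ham(M,\omega)$. Banyaga's theorem \cite{B}
states that $\Ham(M,\omega)$ is simple when $M$ is closed and connected. So
$\nu\equiv0$, and $\rho\equiv0$.
\end{proof}

\section{Lemmas}

\begin{proof}[{\bf Proof of Lemma~\ref{cubes}}]
We move the centers along piecewise linear paths $c_a(t)$ from $a$ to
$b(a)$, keeping their mutual distances at least $\delta$. First move them
all together, by $c_a(t)=ta$ for $1\le t\le2$. Then move them one at a time,
as follows. With $u=(\delta,\dots,\delta)$, go straight from $2a$ to $2a+u$,
then to $b(a)+u$ by changing one coordinate at a time, and then straight to
$b(a)$.

During this trip the other centers rest at points of $2\Lambda$ different
from $2a$ and $b(a)$. On the first and last segments the moving center is
within $\delta$ of $2a$ or of $b(a)$, so it is at least $\delta$ away from
every other point of $2\Lambda$. In between, all but at most one of its
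$2n\ge2$ coordinates lie midway between consecutive coordinate values of
$2\Lambda$. It is then at least $\delta$ away from all of $2\Lambda$.

Let $\chi$ be a smooth function which equals $1$ near $Q(0)$ and is
supported in $\{|x|<\delta/2\}$. Let $\ell_v$ be the linear function whose
Hamiltonian vector field is the constant vector $v$. On each time interval
where all the paths are linear, use the Hamiltonian
\[
\sum_{a\in P}\chi\bigl(x-c_a(t)\bigr)\,\ell_{\dot c_a(t)}(x).
\]
The summands have disjoint supports in $\{|x|<4r\}$, so the flow translates
each cube along the path of its center. The composition of these flows is
the required $\varphi$.
\end{proof}

\begin{proof}[{\bf Proof of Lemma~\ref{comm}}]
Bi-invariance gives $\nu([p,q])\le2\min\{\nu(p),\nu(q)\}$ for all $p,q$. The
map $h=\psi f^{-1}\psi^{-1}$ is supported in $\psi(B)$, so it commutes with
$g$. Thus $[f,g]=[fh,g]=[[f,\psi],g]$, and two applications of the
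inequality finish the proof.
\end{proof}

\section{Further Information}

The proof of Theorem~\ref{main} is complete, and nothing above depends on
this section. We first show that Banyaga's theorem served only as a
shortcut.

\begin{proposition}
Property \eqref{null} implies $\rho\equiv0$, without any appeal to the
simplicity of $\Ham(M,\omega)$.
\end{proposition}

\begin{proof}
Let $N$ be the set of $F\in C^\infty(M)$ with $\nu(\phi_F^t)=0$ for all $t$.
It is invariant, contains the constants, and is closed in the uniform norm
by \eqref{lip}. Suppose that a smooth path $g_t$ with $g_0=\id$ is generated
by $F_t$ and satisfies $\nu(g_t)\equiv0$. Then $F_0\in N$. Indeed,
\eqref{lip} gives $\nu(\phi_{F_0}^\tau)=O(\tau^2)$, whence
$\nu(\phi_{F_0}^t)\le k\,\nu(\phi_{F_0}^{t/k})\to0$ as $k\to\infty$.

Taking $g_t=\phi_F^t\phi_G^t$ shows that $N$ is a linear space. Taking
$g_t=[\phi_F^t,g]$, with $F$ and $g$ supported in $B$, shows that
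$F-F\circ g^{-1}\in N$. If we let $g$ be a small translation on the support
of $F$ and pass to the limit of difference quotients, we get
$\partial F/\partial x_k\in N$. By the compactly supported Poincar\'e lemma,
$N$ contains every zero-mean function supported in $B$. The sets
$\varphi(B)$, $\varphi\in\Ham(M,\omega)$, cover the connected manifold $M$.
So every zero-mean function is a finite sum of zero-mean functions, each
supported in one of these sets, and $N=C^\infty(M)$.

Finally, let $g_t$ be any smooth Hamiltonian path, generated by $F_t$.
Comparing $\tau\mapsto g_{t+\tau}g_t^{-1}$ with $\phi_{F_t}^\tau$ in
\eqref{lip} gives $\rho(g_t,g_{t+\tau})=O(\tau^2)$, uniformly in $t$.
Summing over finer and finer subdivisions of $[0,1]$ yields
$\rho(g_0,g_1)=0$.
\end{proof}

Our proof bypasses the invariance results of \cite[Theorems 1.1 and
1.3]{OW}. For completeness we derive them by a variant of Lempert's
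regularization \cite{L}. Here we do use Katok's lemma \cite{K}, in the form
\cite[Lemma 3.2]{L}: if $F,G\in L_1(M)$ are equidistributed, then $G$ is an
$L_1$-limit of functions $F\circ\varphi_i$ with
$\varphi_i\in\Ham(M,\omega)$.

\begin{proposition}[Ostrover--Wagner]
An invariant norm $\|\cdot\|\le C\|\cdot\|_\infty$ on $\A$ extends to a
seminorm $p\le C\|\cdot\|_\infty$ on $L_\infty(M)$ which is invariant under
measure preserving bijections. In particular, $\|\cdot\|$ is invariant under
volume preserving diffeomorphisms.
\end{proposition}

\begin{proof}
As in \cite{OW}, the formula
$\|F\|'=\inf_{G\in\A}(\|G\|+C\|F-G\|_\infty)$ extends the norm to an
invariant seminorm on $C^\infty(M)$, bounded by $C\|\cdot\|_\infty$. Choose
$H_1,\dots,H_m$ whose Hamiltonian vector fields span every tangent space,
and let $g_t=\phi_{H_1}^{t_1}\cdots\phi_{H_m}^{t_m}$. On a small ball about
$0\in\R^m$, the map $t\mapsto g_t(x)$ is a submersion for every $x$. Take
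smooth probability densities $\kappa_k$ on this ball, with compact supports
shrinking to $0$, and set
\[
S_kF=\int(F\circ g_t)\,\kappa_k(t)\,dt,\qquad
p(F)=\sup_{k,\ \varphi\in\Ham(M,\omega)}\|S_k(F\circ\varphi)\|' .
\]
The submersion property implies that $S_k$ has a smooth kernel. So $p$ is a
supremum of $L_1$-continuous seminorms, and is lower semicontinuous in
$L_1$. It is $\Ham(M,\omega)$-invariant and at most $C\|\cdot\|_\infty$. For
smooth $F$, approximation by Riemann sums gives $\|S_kF\|'\le\|F\|'$, while
$S_kF\to F$ uniformly; hence $p(F)=\|F\|'$. If $F$ and $G$ are
equidistributed, Katok's lemma gives
$p(G)\le\liminf p(F\circ\varphi_i)=p(F)$, and equality follows by symmetry.
\end{proof}

\end{document}
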